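\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\univ}{\operatorname{univ}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cF}{\mathscr F}
\newcommand{\cO}{\mathscr O}

\begin{document}

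\title{Universal partial orders in $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A universal linear order of cardinality $\aleph_1$ can exist while CH fails, and so can a universal graph. We study the same problem for partial orders. Suppose that $\gb=\aleph_1$, or that some set of $\aleph_1$ reals is not null. We prove that there is then a universal partial order of cardinality $\aleph_1$ if and only if CH holds. More precisely, the least size of a universal family is $\cf([2^{\aleph_0}]^{\le\aleph_1},\subseteq)$. No guessing of clubs is assumed. The case in which $\gb$ and $\nonN$ both exceed $\aleph_1$ is left open.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\smallskip
\noindent\S1\quad The separation principle

\begin{quote}
[We state a principle $\Sep$ about finite sequences that approximate a ladder. We derive it from $\nonN=\aleph_1$ and, separately, from $\gb=\aleph_1$.]
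\end{quote}

\noindent\S2\quad No universal partial order

\begin{quote}
[To each $S\subseteq\omega$ we attach a partial order $P_S$ of cardinality $\aleph_1$. Given an embedding of $P_S$ into a partial order on $\omega_1$, seven countable ordinals determine $S$. From this we compute the universality number.]
\end{quote}

\section{Introduction}

\subsection{Background and the problem}\

A partial order of cardinality $\lambda$ is \emph{universal} if it contains a copy of every partial order of cardinality $\lambda$. Under GCH there is one in every infinite cardinal; see Johnston \cite{Jo}. For $\lambda=\aleph_1$, CH is enough.

When GCH fails badly, Kojman and Shelah \cite{KS} proved non-existence. In particular, no linear order is universal in a regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$. The same follows for partial orders, because a linear extension of a universal partial order is a universal linear order. Their invariants are defined from a club guessing sequence, and ZFC does not provide one on $\omega_1$. See D\v zamonja \cite{Dz} for a survey.

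The cardinal $\aleph_1$ really is an exception. Shelah \cite{Sh80} proved that a universal linear order in $\aleph_1$ is consistent with the failure of CH. He proved the same for graphs \cite{Sh84,Sh90}, and Mekler \cite{Me} extended this to classes with a strong form of amalgamation. Shelah and Stepr\=ans \cite{SS} showed that a universal graph in $\aleph_1$ is consistent with $\gb=\aleph_1<2^{\aleph_0}$. None of these results covers partial orders, and we know of no earlier answer to the following.

\begin{question}\label{q}
1) Can there be a universal partial order in $\aleph_1$ when CH fails?

2) Can there be one when $\gb=\aleph_1<2^{\aleph_0}$, as for graphs?

3) How many partial orders of cardinality $\aleph_1$ are needed to embed all the others?
\end{question}

\subsection{The results}\

Let $\univ(\aleph_1)$ be the least size of a family of partial orders of cardinality $\aleph_1$ such that every partial order of cardinality $\aleph_1$ embeds into one of its members.

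\begin{theorem}\label{main}
Assume $\gb=\aleph_1$ or $\nonN=\aleph_1$.

1) There are partial orders $P_S$ of cardinality $\aleph_1$, for $S\subseteq\omega$, such that no partial order of cardinality $\aleph_1$ embeds $P_S$ for more than $\aleph_1$ sets $S$.

2) $\univ(\aleph_1)=\cf([\gc]^{\le\aleph_1},\subseteq)$.

3) There is a universal partial order in $\aleph_1$ if and only if CH holds.
\end{theorem}

Thus the answer to Question \ref{q}(2) is no. Parts (1) and (3) are answered under either hypothesis of the theorem, but we fall short of answering them in ZFC alone. The theorem does exclude a large group of constructions. A positive answer to (1) cannot be obtained over a model of CH by an $\aleph_1$-preserving forcing that adds no dominating real, or by one that keeps the old reals non-null.

\begin{discussion}
The closest earlier result is that of \cite{KS}, and we keep its plan of showing that one structure can carry only $\aleph_1$ invariants. To compare two embeddings that agree at a point, we reflect alternately in elementary submodels for the first and for the second. This device is taken from Shelah's non-existence theorem for the olive property \cite[\S1]{Sh16}. There, club guessing supplies a point of the ladder that lies in both clubs.

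Here the two clubs need share only five ordinals, chosen by the pigeonhole principle. We use four ladders, and the invariant is read from the ways in which two finite patterns on them can be interleaved; see Claim \ref{cross}. After each reflection the reflected ordinals are discarded, and only a finite approximation to their real codes is kept. The hypothesis of Theorem \ref{main} is used solely to choose these approximations.
\end{discussion}

\subsection{Preliminaries}\

\begin{notation}
1) An \emph{embedding} of partial orders is a map $h$ with $x\le y\Leftrightarrow h(x)\le h(y)$.

2) We write $\gc=2^{\aleph_0}$. The cardinal $\gb$ is the least size of a subset of ${}^\omega\omega$ that is unbounded under eventual domination. The cardinal $\nonN$ is the least size of a set of reals that is not null.

3) $\cf([\kappa]^{\le\aleph_1},\subseteq)$ is the least size of a family $\mathscr P\subseteq[\kappa]^{\le\aleph_1}$ such that each member of $[\kappa]^{\le\aleph_1}$ is contained in a member of $\mathscr P$. It equals $1$ for $\kappa=\aleph_1$, and is at least $\kappa$ for $\kappa>\aleph_1$. For $\aleph_1<\kappa<\aleph_\omega$ it equals $\kappa$.

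4) For $u\in{}^{<\omega}2$ let $[u]=\{y\in{}^\omega2:u\subseteq y\}$.

5) A \emph{ladder} is a strictly increasing member of ${}^\omega\omega_1$.

6) Throughout, $r$ is a fixed one-to-one function from ${}^{<\omega}\omega_1$ into ${}^\omega2$.
\end{notation}

We use the following theorem of ZFC.

\begin{fact}[Moore \cite{Mo}]\label{moore}
There is $o\colon[\omega_1]^2\to2$ such that for all uncountable $Y,Z\subseteq\omega_1$ and each $i<2$ there are $\xi\in Y$ and $\beta\in Z$ with $\xi<\beta$ and $o(\xi,\beta)=i$.
\end{fact}

Consequently, if $Y$ is uncountable, then for all but countably many $\beta$ the function $o(\cdot,\beta)$ takes both values on $Y\cap\beta$.

\section{The separation principle}

\begin{definition}\label{thick}
Let $\eta$ be a ladder.

1) For $\rho\in{}^{j+1}\omega_1$ let $d_\eta(\rho)\le\omega$ be the length of the longest common initial segment of $r(\rho)$ and $r(\eta\rest(j+1))$. It is finite unless $\rho=\eta\rest(j+1)$.

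2) For $j,k<\omega$ let $R_{j,k}$ be the set of $y\in{}^\omega2$ whose first difference from $r(\eta\rest(j+1))$ is at $k$. For fixed $j$, these sets are clopen and pairwise disjoint.

3) A triple $(A,n,m)$ is \emph{$\eta$-thick} when:
\begin{enumerate}
\item[(a)] $n\le m<\omega$ and $A\subseteq{}^{m+1}\omega_1$;
\item[(b)] $\rho\rest n=\eta\rest n$ for all $\rho\in A$;
\item[(c)] for each $k<\omega$ the set $\{\rho(n):\rho\in A^{[k]}\}$ is uncountable, where
\[
A^{[k]}=\{\rho\in A: d_\eta(\rho\rest(j+1))\ge k\text{ for all }j\in[n,m]\}.
\]
\end{enumerate}
\end{definition}

\begin{observation}\label{elem}
Let $\theta$ be a large regular cardinal and let $M\prec(H(\theta),\in)$ be countable with $r\in M$. Suppose that $(A,n,m)$ satisfies (a) and (b), that $\eta\rest(m+1)\in A\in M$, and that $\eta(n)\notin M$. Then $(A,n,m)$ is $\eta$-thick.
\end{observation}

\begin{proof}
The set $A^{[k]}$ is definable from $A$, $r$ and finitely many members of ${}^{<\omega}2$. So $\{\rho(n):\rho\in A^{[k]}\}$ belongs to $M$. It contains $\eta(n)\notin M$, and is therefore uncountable.
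\end{proof}

\begin{definition}\label{sep}
1) A \emph{separator} is a sequence $\bar O=\langle O^i_j:j<\omega,\ i<2\rangle$ of open subsets of ${}^\omega2$ with $O^0_j\cap O^1_j=\emptyset$ for every $j$.

2) $\bar O$ \emph{splits} $(A,n,m)$ when for each $i<2$ there is $\rho\in A$ such that
\[
r(\rho\rest(j+1))\in O^i_j\qquad\text{for all }j\in[n,m].
\]

3) $\Sep$ is the following statement. For every ladder $\eta$ there is a family $\cO_\eta$ of at most $\aleph_1$ separators such that, given countably many $\eta$-thick triples, one member of $\cO_\eta$ splits them all.
\end{definition}

\begin{claim}\label{null}
If $\nonN=\aleph_1$, then $\Sep$ holds.
\end{claim}

\begin{proof}
Fix $\eta$. Each $c\in{}^{\omega\times\omega}2$ gives a separator $\bar O_c$, namely
\[
O^i_j=\bigcup\{R_{j,k}:c(j,k)=i\}.
\]
Let $(A,n,m)$ be $\eta$-thick. By \ref{thick}(3)(c) we can choose $\rho_\ell\in A$ for $\ell<\omega$ with $\rho_\ell(n)\ne\eta(n)$, so that for each $j\in[n,m]$ the finite numbers $k_{\ell,j}=d_\eta(\rho_\ell\rest(j+1))$ increase strictly with $\ell$.

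Give ${}^{\omega\times\omega}2$ the usual product measure, and fix $i<2$. The events
\[
\text{``$c(j,k_{\ell,j})=i$ for all $j\in[n,m]$''}\qquad(\ell<\omega)
\]
are independent, each of probability $2^{-(m-n+1)}$. Almost surely one of them occurs. Hence $\bar O_c$ splits $(A,n,m)$ for almost every $c$, and the same is true for countably many triples at once. Take $\cO_\eta=\{\bar O_c:c\in X\}$, where $X$ is a non-null set of size $\aleph_1$.
\end{proof}

In the next proof an unbounded family is used to select convergent sequences, in the manner of Todorcevic \cite{To}. Fact \ref{moore} is then used to colour them.

\begin{claim}\label{unbdd}
If $\gb=\aleph_1$, then $\Sep$ holds.
\end{claim}

\begin{proof}
Fix $\eta$ and an unbounded family $\mathscr G\subseteq{}^\omega\omega$ of size $\aleph_1$ consisting of increasing functions. For $\beta<\omega_1$ let $D_\beta$ be the set of $\rho\in{}^{<\omega}\beta$ that are not initial segments of $\eta$. Fix a one-to-one $e_\beta\colon D_\beta\to\omega$. The \emph{$\beta$-colour} of $\rho\in D_\beta$ is $o(\rho(n),\beta)$, where $n$ is the first place at which $\rho$ differs from $\eta$.

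For $\beta<\omega_1$ and $g\in\mathscr G$ we define a separator $\bar O_{\beta,g}$. Put
\[
X_j=\{\rho\in D_\beta\cap{}^{j+1}\beta:e_\beta(\rho)\le g(d_\eta(\rho))\}.
\]
\begin{enumerate}
\item[$(*)_1$] For each $j$, the points $r(\rho)$ with $\rho\in X_j$ have pairwise disjoint open neighbourhoods.
\end{enumerate}
[Why? They lie in the disjoint open sets $R_{j,k}$, and $R_{j,k}$ contains at most $g(k)+1$ of them.]

Choose such neighbourhoods, and let $O^i_j$ be the union of those chosen for the $\rho\in X_j$ of $\beta$-colour $i$. Let $\cO_\eta=\{\bar O_{\beta,g}:\beta<\omega_1,\ g\in\mathscr G\}$.

Now let $\mathscr A$ be a countable set of $\eta$-thick triples. For $\mathbf a=(A,n,m)\in\mathscr A$ and $k<\omega$ let
\[
Y_{\mathbf a,k}=\{\rho(n):\rho\in A^{[k]}\}\setminus\{\eta(n)\}.
\]
This set is uncountable. For each $\xi$ in it choose $\nu_{\mathbf a,k,\xi}\in A^{[k]}$ whose $n$-th entry is $\xi$.
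\begin{enumerate}
\item[$(*)_2$] There is $\beta<\omega_1$ such that for all $\mathbf a$ and $k$:
\begin{enumerate}
\item[(a)] $\nu_{\mathbf a,k,\xi}\in{}^{<\omega}\beta$ whenever $\xi\in Y_{\mathbf a,k}\cap\beta$;
\item[(b)] $o(\cdot,\beta)$ takes both values on $Y_{\mathbf a,k}\cap\beta$.
\end{enumerate}
\end{enumerate}
[Why? Clause (a) holds on a club. By Fact \ref{moore}, clause (b) fails for only countably many $\beta$.]

Fix this $\beta$. For $\mathbf a=(A,n,m)\in\mathscr A$, $i<2$ and $k<\omega$, we obtain $\rho_{\mathbf a,i,k}\in A^{[k]}\cap D_\beta$ which first differs from $\eta$ at $n$ and has $\beta$-colour $i$. Its restrictions to $j+1$, for $j\in[n,m]$, also belong to $D_\beta$ and have $\beta$-colour $i$. Let
\[
f_{\mathbf a,i}(k)=\max\{e_\beta(\rho_{\mathbf a,i,k}\rest(j+1)):j\in[n,m]\}.
\]
Choose a function eventually dominating these countably many functions, and then $g\in\mathscr G$ which exceeds it infinitely often. Given $\mathbf a$ and $i$, there is thus $k$ with $f_{\mathbf a,i}(k)\le g(k)$. For $\rho=\rho_{\mathbf a,i,k}$ and $j\in[n,m]$ we get
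\[
e_\beta(\rho\rest(j+1))\le g(k)\le g\bigl(d_\eta(\rho\rest(j+1))\bigr).
\]
So $\rho\rest(j+1)\in X_j$, and $r(\rho\rest(j+1))\in O^i_j$. Hence $\bar O_{\beta,g}$ splits every member of $\mathscr A$.
\end{proof}

\section{No universal partial order}

\subsection{Patterns on four tracks}\

A \emph{position} is a pair $(t,j)\in4\times\omega$. We call $t$ its \emph{track} and $j$ its \emph{time}. In the next definition, $L$ is a walk that cycles through tracks $0,1,2$ and ends on track $3$, while $K$ forms the walls of a corridor for such a walk.

\begin{definition}\label{patterns}
Let $n<\omega$ and $N=2n$.

1) For $i\le N$ let $q^n_i\in\{0,1,2\}$ be the residue of $i$ modulo $3$, and let $q^n_{N+1}=3$. For $i\le N$ let $Q^n_i=\{q^n_i,q^n_{i+1}\}$, and let $Q^n_{N+1}=\{3\}$.

2) $\cK_n$ is the family of all sets
\[
K=\bigcup_{i\le N+1}(4\setminus Q^n_i)\times[k_i,k_{i+1}),\qquad 0=k_0<k_1<\dots<k_{N+2}<\omega.
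\]

3) $\cL_n$ is the family of all sets
\[
L=\bigcup_{j\le N+1}\{q^n_j\}\times[\ell_j,\ell_{j+1}),\qquad 0=\ell_0<\ell_1<\dots<\ell_{N+2}<\omega.
\]

4) Let $f\in{}^\omega\omega$ be strictly increasing. The sets $K$ and $L$ are \emph{$f$-apart} when
\[
(t,a)\in K\ \wedge\ (t,b)\in L\ \Rightarrow\ \max(a,b)>f(\min(a,b)).
\]
In particular they are then disjoint.
\end{definition}

\begin{claim}\label{cross}
1) If $K\in\cK_n$, $L\in\cL_{n'}$ and $n\ne n'$, then $K\cap L\ne\emptyset$.

2) For every $n$ and every strictly increasing $f$, some $K\in\cK_n$ and $L\in\cL_n$ are $f$-apart.
\end{claim}

\begin{proof}
1) Suppose $K\cap L=\emptyset$. Put $N=2n$, $N'=2n'$ and $T=\min(k_{N+2},\ell_{N'+2})$. For $\tau<T$ define $i(\tau)$ and $j(\tau)$ by
\[
k_{i(\tau)}\le\tau<k_{i(\tau)+1},\qquad \ell_{j(\tau)}\le\tau<\ell_{j(\tau)+1}.
\]
Both functions start at $0$ and grow by $0$ or $1$ at each step. Disjointness gives
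\begin{enumerate}
\item[$(*)_1$] $q^{n'}_{j(\tau)}\in Q^n_{i(\tau)}$ for $\tau<T$.
\end{enumerate}
Let $\tau_*=\ell_{N'+1}\ge1$.
\begin{enumerate}
\item[$(*)_2$] $\tau_*<T$.
\end{enumerate}
[Why? Either $j(T-1)=N'+1$ or $i(T-1)=N+1$. By $(*)_1$ the second alternative implies the first.]
\begin{enumerate}
\item[$(*)_3$] If $\tau<\tau_*$, then $i(\tau)\le j(\tau)\le N$.
\end{enumerate}
[Why? Here $q^{n'}_{j(\tau)}\neq3$, so $(*)_1$ gives $i(\tau)\le N$. It also shows that $j(\tau)-i(\tau)$ is congruent to $0$ or $1$ modulo $3$, and to $1$ only if $i(\tau)<N$. This difference starts at $0$ and changes by at most $1$ at each step. So it is always equal to $0$ or $1$.]

Apply $(*)_3$ at $\tau_*-1$ to get $i(\tau_*-1)\le N'\le N$. Apply $(*)_1$ at $\tau_*$ to get $3\in Q^n_{i(\tau_*)}$, hence $i(\tau_*)\ge N$. Therefore $N-1\le N'\le N$. Both numbers are even, so $n=n'$.

2) Choose
\[
0<\ell_1<k_1<\ell_2<k_2<\dots<\ell_{N+2}<k_{N+2}
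\]
so that each term after the first exceeds the value of $f$ at the preceding one. Let $(t,a)\in K$ with $a\in[k_i,k_{i+1})$, and let $(t,b)\in L$ with $b\in[\ell_j,\ell_{j+1})$. Since $t=q^n_j\notin Q^n_i$, we have $j\notin\{i,i+1\}$. If $j<i$, then $b<\ell_i$ and $a\ge k_i>f(\ell_i)>f(b)$. If $j>i+1$, then $a<k_{j-1}$ and $b\ge\ell_j>f(k_{j-1})>f(a)$.
\end{proof}

\subsection{The partial orders $P_S$}\

In this subsection we assume $\Sep$ and fix the families $\cO_\eta$.

\begin{definition}\label{sets}
1) Let $\Omega=({}^\omega\omega_1)^4$. We write its members as $x=\langle x_t:t<4\rangle$.

2) Let $\bar s\in({}^{<\omega}\omega_1)^4$, and let $w$ be a finite partial function from $4\times\omega$ to ${}^{<\omega}2$. The \emph{box} $B(\bar s,w)$ is the set of $x\in\Omega$ such that:
\begin{enumerate}
\item[(a)] $s_t\subseteq x_t$ for $t<4$;
\item[(b)] $r(x_t\rest(j+1))\in[w(t,j)]$ for $(t,j)\in\dom(w)$.
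\end{enumerate}

3) Let $\mathbf D$ be the set of increasing sequences $\bar\delta=\langle\delta_0,\dots,\delta_4\rangle$ of countable limit ordinals. For each $\bar\delta\in\mathbf D$ fix $\eta^{\bar\delta}\in\Omega$ such that $\eta^{\bar\delta}_t$ is a ladder with values above $\delta_t$ and supremum $\delta_{t+1}$.

4) Let $\cO(\bar\delta)=\prod_{t<4}\cO_{\eta^{\bar\delta}_t}$. We write its members as $\mathbf O=\langle O^i_{t,j}:t<4,\ j<\omega,\ i<2\rangle$. For a finite set $J$ of positions and $i<2$ let
\[
W^i(\mathbf O,J)=\{x\in\Omega:r(x_t\rest(j+1))\in O^i_{t,j}\text{ for all }(t,j)\in J\}.
\]

5) For $S\subseteq\omega$ let
\[
G(S,\mathbf O)=\bigcup\{W^1(\mathbf O,K):n\in\omega\setminus S,\ K\in\cK_n\}.
\]
\end{definition}

\begin{observation}\label{disj}
If $n\in S$ and $L\in\cL_n$, then $W^0(\mathbf O,L)\cap G(S,\mathbf O)=\emptyset$.
\end{observation}

\begin{proof}
By Claim \ref{cross}(1), each $K$ occurring in $G(S,\mathbf O)$ shares a position $(t,j)$ with $L$. Now use $O^0_{t,j}\cap O^1_{t,j}=\emptyset$.
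\end{proof}

\begin{definition}\label{poset}
Let $S\subseteq\omega$. Let $\cF_S$ consist of all boxes, together with the sets $G(S,\mathbf O)$ for $\bar\delta\in\mathbf D$ and $\mathbf O\in\cO(\bar\delta)$. The elements of $P_S$ are two symbols $F^-,F^+$ for each $F\in\cF_S$, and one symbol $a_{\bar\delta}$ for each $\bar\delta\in\mathbf D$. Apart from $a_{\bar\delta}\le a_{\bar\delta}$, the relations are exactly the following:
\begin{enumerate}
\item[(a)] $F_1^-\le F_2^-$ iff $F_1\supseteq F_2$;
\item[(b)] $F_1^+\le F_2^+$ iff $F_1\subseteq F_2$;
\item[(c)] $F_1^-\le F_2^+$ iff $F_1\cap F_2\ne\emptyset$;
\item[(d)] $F^-\le a_{\bar\delta}$ iff $\eta^{\bar\delta}\in F$, and $a_{\bar\delta}\le F^+$ iff $\eta^{\bar\delta}\in F$.
\end{enumerate}
\end{definition}

This relation is reflexive and antisymmetric. It is transitive because the conditions in (c) and (d) persist when the sets grow, and because two sets containing $\eta^{\bar\delta}$ intersect. Also $|P_S|=\aleph_1$.

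\begin{theorem}\label{few}
Assume $\Sep$. If $U$ is a partial order of cardinality $\aleph_1$, then $P_S$ embeds into $U$ for at most $\aleph_1$ sets $S\subseteq\omega$.
\end{theorem}

\begin{proof}
We may assume that the universe of $U$ is $\omega_1$. Let $\theta$ be a large regular cardinal. For each $S$ such that $P_S$ embeds into $U$, choose the following objects, in this order.
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(a)] An embedding $h\colon P_S\to U$.
\item[(b)] A club $E\subseteq\omega_1$ and, for each $\gamma\in E$, a countable $M_\gamma\prec(H(\theta),\in)$ with $r,h,P_S,U\in M_\gamma$ and $M_\gamma\cap\omega_1=\gamma$.
\item[(c)] A sequence $\bar\delta\in\mathbf D$ of limit points of $E$.
\item[(d)] A member $\mathbf O$ of $\cO(\bar\delta)$ whose $t$-th separator, for each $t<4$, splits every $\eta^{\bar\delta}_t$-thick triple in the countable set $\bigcup\{M_\gamma:\gamma\in E\cap\delta_4\}$.
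\end{enumerate}
\end{enumerate}
Put $G=G(S,\mathbf O)$, and attach to $S$ the tuple
\[
\bigl(\bar\delta,\ h(a_{\bar\delta}),\ h(G^+)\bigr)\in\omega_1^7.
\]
It suffices to show that different sets receive different tuples.

Suppose that $S\ne S'$ receive the same tuple. We use primes for the objects chosen for $S'$, and write $\eta=\eta^{\bar\delta}$. By symmetry we may assume that there is $n_*\in S'\setminus S$.

Both $E$ and $E'$ are unbounded in each $\delta_{t+1}$. So there is a strictly increasing $f\in{}^\omega\omega$ such that:
\begin{enumerate}
\item[$(*)_2$] for $t<4$ and $j<\omega$ there are $\gamma_1,\gamma_3\in E$ and $\gamma_2\in E'$ with
\[
\eta_t(j)<\gamma_1<\gamma_2<\gamma_3<\eta_t(f(j)).
\]
\end{enumerate}
By Claim \ref{cross}(2), fix $K\in\cK_{n_*}$ and $L\in\cL_{n_*}$ which are $f$-apart.

Order $K\cup L$ lexicographically. This agrees with the order of the ordinals $\eta_t(j)$. A \emph{run} is a maximal interval of the ordered set $K\cup L$ that lies in one track and in one of the sets $K,L$. The runs partition $K\cup L$.

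For a finite set $J$ of positions define $\bar s(J)$ as follows. Its $t$-th term is $\eta_t\rest(m+1)$ if $m$ is the last time at which $J$ meets track $t$, and is empty if $J$ misses that track. The main point is the following.
\begin{enumerate}
\item[$(*)_3$] Let $J$ be an initial segment of $K\cup L$ which is a union of runs. Then there are $w,w'$ such that:
\begin{enumerate}
\item[(a)] $\dom(w)=K\setminus J$, and $[w(t,j)]\subseteq O^1_{t,j}$ on this domain;
\item[(b)] $\dom(w')=L\setminus J$, and $[w'(t,j)]\subseteq (O')^0_{t,j}$ on this domain;
\item[(c)] $h'\bigl(B(\bar s(L\cap J),w')^-\bigr)\le_U h\bigl(B(\bar s(K\cap J),w)^+\bigr)$.
\end{enumerate}
\end{enumerate}

We prove $(*)_3$ by removing one run at a time from the top. For $J=K\cup L$ take $w=w'=\emptyset$. Both boxes contain $\eta$, so (c) follows from \ref{poset}(d) and $h'(a_{\bar\delta})=h(a_{\bar\delta})$.

Suppose that $w,w'$ are given for $J\ne\emptyset$. Let $R$ be the last run of $J$, and let $J_0=J\setminus R$. Say that $R$ lies in track $t$, with first time $n$ and last time $m$.

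\smallskip
\underline{Case 1}: $R\subseteq K$.

\begin{enumerate}
\item[$(*)_{3.1}$] There are $\gamma'\in E'$ and $\gamma\in E$ such that $\gamma'\le\gamma\le\eta_t(n)$, and $\eta_u(j)<\gamma'$ for all $(u,j)\in J_0$.
\end{enumerate}
[Why? If $J_0$ misses track $t$, take $\gamma=\gamma'=\delta_t$. Otherwise the last position of $J_0$ has the form $(t,j)$. It belongs to $L$, by the maximality of $R$. Hence $n>f(j)$, and we can take $\gamma'=\gamma_2$ and $\gamma=\gamma_3$ from $(*)_2$.]

Let $z$ be the left side of $(*)_3$(c). Since $L\cap J\subseteq J_0$, all entries of $\bar s(L\cap J)$ are below $\gamma'$. Also $w'$ is hereditarily finite. So $z\in M'_{\gamma'}$, which gives $z<\gamma'\le\gamma$. Thus
\begin{enumerate}
\item[$(*)_{3.2}$] $z\in M_\gamma$.
\end{enumerate}

Let $n_0$ be least with $\eta_t(n_0)\ge\gamma$. Then $n_0\le n$, and $j<n_0$ whenever $(t,j)\in J_0$. For $\rho\in{}^{m+1}\omega_1$ let $\bar s^\rho$ be the result of replacing the $t$-th term of $\bar s(K\cap J)$ by $\rho$. Put
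\[
A=\bigl\{\rho\in{}^{m+1}\omega_1:\ \rho\rest n_0=\eta_t\rest n_0\ \text{ and }\ z\le_U h\bigl(B(\bar s^\rho,w)^+\bigr)\bigr\}.
\]
\begin{enumerate}
\item[$(*)_{3.3}$] $(A,n_0,m)$ belongs to $M_\gamma$ and is $\eta_t$-thick.
\end{enumerate}
[Why? The sequence $\eta_t\rest n_0$ and the other three terms of $\bar s(K\cap J)$ have all their entries below $\gamma$. Together with $(*)_{3.2}$ this gives $A\in M_\gamma$. By $(*)_3$(c) we have $\eta_t\rest(m+1)\in A$. As $\eta_t(n_0)\notin M_\gamma$, Observation \ref{elem} applies.]

By $(*)_1$(d) there is $\rho\in A$ with $r(\rho\rest(j+1))\in O^1_{t,j}$ for all $j\in[n_0,m]$. Extend $w$ to $w_1$, with domain $K\setminus J_0$, as follows. For $(t,j)\in R$ let $w_1(t,j)$ be an initial segment of $r(\rho\rest(j+1))$ long enough that $[w_1(t,j)]\subseteq O^1_{t,j}$. The $t$-th term of $\bar s(K\cap J_0)$ is an initial segment of $\eta_t\rest n_0$, and hence of $\rho$. Therefore
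\[
B(\bar s^\rho,w)\subseteq B(\bar s(K\cap J_0),w_1).
\]
By \ref{poset}(b),
\[
z\le_U h\bigl(B(\bar s^\rho,w)^+\bigr)\le_U h\bigl(B(\bar s(K\cap J_0),w_1)^+\bigr).
\]
So $w_1,w'$ are as required for $J_0$.

\smallskip
\underline{Case 2}: $R\subseteq L$.

The two embeddings now change roles. Using $\delta_t$, or $\gamma_1$ and $\gamma_2$ from $(*)_2$, choose $\gamma\in E$ and $\gamma'\in E'$ such that $\gamma\le\gamma'\le\eta_t(n)$ and $\eta_u(j)<\gamma$ for all $(u,j)\in J_0$. Let $z$ be the right side of $(*)_3$(c). Then $z\in M_\gamma$, so $z<\gamma'$ and $z\in M'_{\gamma'}$.

Let $n_0$ be least with $\eta_t(n_0)\ge\gamma'$, and obtain $\bar s^\rho$ from $\bar s(L\cap J)$ by replacing its $t$-th term by $\rho$. Put
\[
A'=\bigl\{\rho\in{}^{m+1}\omega_1:\ \rho\rest n_0=\eta_t\rest n_0\ \text{ and }\ h'\bigl(B(\bar s^\rho,w')^-\bigr)\le_U z\bigr\}.
\]
As in $(*)_{3.3}$, the triple $(A',n_0,m)$ belongs to $M'_{\gamma'}$ and is $\eta_t$-thick. So some $\rho\in A'$ has $r(\rho\rest(j+1))\in(O')^0_{t,j}$ for all $j\in[n_0,m]$. Extend $w'$ to $w_1'$ on $R$ by initial segments of these reals, long enough for $(*)_3$(b). Again $B(\bar s^\rho,w')\subseteq B(\bar s(L\cap J_0),w'_1)$, and now \ref{poset}(a) gives
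\[
h'\bigl(B(\bar s(L\cap J_0),w'_1)^-\bigr)\le_U h'\bigl(B(\bar s^\rho,w')^-\bigr)\le_U z.
\]
So $w,w_1'$ are as required for $J_0$. This completes the proof of $(*)_3$.

\smallskip
Finally, apply $(*)_3$ to $J=\emptyset$. Let $B=B(\bar s(\emptyset),w)$ and $B'=B(\bar s(\emptyset),w')$. By (a), and since $n_*\notin S$, we have $B\subseteq W^1(\mathbf O,K)\subseteq G$. Hence
\[
h'\bigl((B')^-\bigr)\le_U h(B^+)\le_U h(G^+)=h'\bigl((G')^+\bigr).
\]
As $h'$ is an embedding, $(B')^-\le(G')^+$ in $P_{S'}$. This means that $B'\cap G'\ne\emptyset$. But $B'\subseteq W^0(\mathbf O',L)$ by (b), and $n_*\in S'$. This contradicts Observation \ref{disj}.
\end{proof}

\subsection{The universality number}\

The upper bound is a routine amalgamation along a tree, and needs no extra hypothesis.

\begin{observation}\label{upper}
$\univ(\aleph_1)\le\cf([\gc]^{\le\aleph_1},\subseteq)$.
\end{observation}

\begin{proof}
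Let $\mathscr T$ be the set of partial orders whose universe is a countable ordinal, so $|\mathscr T|=\gc$. A partial order on $\omega_1$ has $\aleph_1$ restrictions in $\mathscr T$. It is therefore enough to find, for each $\mathscr R\in[\mathscr T]^{\le\aleph_1}$, a partial order of size at most $\aleph_1$ that embeds every partial order on $\omega_1$ whose restrictions to countable ordinals all lie in $\mathscr R$.

For $p\in\mathscr R$, name each element $\xi$ of $p$ by a constant $c_{p\rest(\xi+1)}$. Let $\Gamma$ consist of the axioms of partial order and the quantifier-free diagrams of all $p\in\mathscr R$, written with these constants.

Consider $p_0,\dots,p_k\in\mathscr R$. For $j<k$, the elements of $p_k$ whose constants also occur for $p_j$ form an initial segment of the universe of $p_k$. So all the constants that $p_k$ shares with its predecessors are shared with a single $p_j$, and the two orders agree on them. Partial orders have the amalgamation property. By induction on $k$, it follows that $\Gamma$ is finitely satisfiable.

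Take a model of $\Gamma$ of size at most $\aleph_1$. If all the countable restrictions $P\rest\alpha$ lie in $\mathscr R$, then $\xi\mapsto c_{P\rest(\xi+1)}$ embeds $P$ into this model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) Combine Claims \ref{null} and \ref{unbdd} with Theorem \ref{few}.

2) Let $\{U_i:i\in I\}$ be a family witnessing $\univ(\aleph_1)$, and put
\[
D_i=\{S\subseteq\omega:P_S\text{ embeds into }U_i\}.
\]
By (1), $|D_i|\le\aleph_1$. If $D\subseteq\mathscr P(\omega)$ is nonempty and has size at most $\aleph_1$, then the disjoint sum of the $P_S$ for $S\in D$ has cardinality $\aleph_1$. It embeds into some $U_i$, and so $D\subseteq D_i$. Thus $|I|\ge\cf([\gc]^{\le\aleph_1},\subseteq)$. Observation \ref{upper} gives the other inequality.

3) The cardinal in (2) equals $1$ exactly when $\gc=\aleph_1$.
\end{proof}

Allowing the universal order to be somewhat larger does not help.

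\begin{conclusion}
Assume $\gb=\aleph_1$ or $\nonN=\aleph_1$. If a partial order $U$ embeds every partial order of cardinality $\aleph_1$, then $|U|\ge\min(\gc,\aleph_\omega)$.
\end{conclusion}

\begin{proof}
Suppose $|U|=\kappa<\aleph_\omega$. There are at most $\kappa$ subsets of $U$ of size $\aleph_1$ such that every subset of size $\aleph_1$ lies in one of them. Each of them embeds $P_S$ for at most $\aleph_1$ sets $S$. Hence $\gc\le\kappa$.
\end{proof}

What remains of Question \ref{q}(1) is the following.

\begin{question}
Is a universal partial order in $\aleph_1$ consistent with $\min(\gb,\nonN)>\aleph_1$?
\end{question}

\end{document}
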